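\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\title{The construction problem for Hodge numbers\\ in Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the Hodge numbers of smooth complex projective varieties with $h^{1,1}=1$. We prove that they can be prescribed in any one weight $k\geq 3$, provided that for even $k$ the central one is large in terms of $k$. Below the middle degree they can all be prescribed simultaneously modulo any integer, and in each dimension at least $3$ they satisfy no polynomial relations beyond the obvious ones. These results follow from a realisation theorem for free graded-commutative algebras. In the other direction, we show that $h^{1,1}=1$ forces $h^{4,0}\geq h^{2,0}-5$ in every dimension at least $5$.
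\end{abstract}

\section*{Introduction}

Simpson's construction problem \cite{Sim} asks which collections of integers are the Hodge numbers of a smooth complex projective variety. Schreieder \cite[Thm.~1]{Sch} realised all symmetric collections $(h^{p,q})_{p+q=k}$ of a single weight $k$, subject to a lower bound on $h^{m,m}$ when $k=2m$. Kotschick and Schreieder \cite{KS} determined the linear relations among Hodge numbers. Paulsen and Schreieder \cite{PS} realised every Hodge diamond modulo an integer, and deduced that there are no unexpected polynomial relations either.

The constructions behind these theorems use products and blow-ups, which raise the Picard number. They leave open what happens for varieties with $h^{1,1}=1$. That case is known to behave differently. A threefold with $h^{1,1}=1$ and $h^{2,0}>0$ has $h^{2,0}<h^{3,0}$, and for a fourfold with $b_2=1$ the number $b_3$ is bounded in terms of $b_4$ \cite[Appendices~A and~B]{Sch}. The closest existence result is in weight $2$, where $h^{2,0}$ can be arbitrary while $h^{1,1}=1$ \cite[Thm.~15]{Sch}. Our first theorem treats all higher weights.

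\begin{thm}\label{thm weight}
Let $n>k\geq 3$, and let $(h^{p,q})_{p+q=k}$ be non-negative integers with $h^{p,q}=h^{q,p}$. If $k=2m$, assume that $h^{m,m}$ exceeds a constant depending only on $k$. Then there is a smooth projective variety $X$ of dimension $n$ with $b_2(X)=1$ and $h^{p,q}(X)=h^{p,q}$ for $p+q=k$.
\end{thm}

See Corollary~\ref{cor weight}. In particular, the bound on $b_3$ for fourfolds has no analogue in terms of $b_4$ in any dimension $n\geq 5$.

Theorem~\ref{thm weight} is a special case of a result that controls the whole cohomology ring in a range of degrees. Write $\Sym(V)$ for the free graded-commutative algebra on a bigraded vector space $V$.

\begin{thm}\label{thm free}
Let $n>k\geq 2$, and let $V=\bigoplus_{1\leq p+q\leq k}V^{p,q}$ be a finite-dimensional bigraded complex vector space with $\dim V^{p,q}=\dim V^{q,p}$. Assume that
\[
\dim V^{1,1}\geq 1,\qquad \dim V^{p,p}\geq k\cdot 2^k\quad\text{for }2\leq p\leq k/2.
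\]
Then there are a smooth projective variety $X$ of dimension $n$ with ample canonical bundle and a homomorphism of bigraded algebras $\Sym(V)\to H^*(X,\C)$ that is bijective in degrees at most $k$.
\end{thm}

The proof occupies Sections~\ref{sec join} and~\ref{sec free}. The point is that $\dim V^{1,1}=1$ is allowed. We use this to obtain Picard rank one versions of the results of \cite{PS}. Note that $h^{1,1}=1$ implies $h^{1,0}=0$ in dimension at least $2$ (Lemma~\ref{lem one-forms}).

\begin{thm}\label{thm relations}
Let $n\geq 3$, and consider smooth projective varieties of dimension $n$ with $h^{1,1}=1$.
\begin{enumerate}
\item Their Hodge numbers $h^{p,q}$ with $p\geq q$, $p\geq 2$ and $p+q<n$ can be prescribed simultaneously modulo any positive integer.
\item Every polynomial relation satisfied by all of their Hodge diamonds follows from Hodge symmetry, Serre duality, and the equations $h^{0,0}=h^{1,1}=1$ and $h^{1,0}=0$.
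\end{enumerate}
\end{thm}

The two parts are Corollary~\ref{cor congruences} and Theorem~\ref{Thm independence}. The second part includes the middle row of the diamond.

For inequalities, the analogy with arbitrary varieties breaks down. An inequality among Hodge numbers that holds for all smooth projective varieties of all sufficiently large dimensions follows from the Lefschetz conditions \cite[\S1.3]{Sch}. This is false in Picard rank one.

\begin{thm}\label{thm inequality}
If $X$ is a smooth projective variety of dimension at least $5$ with $h^{1,1}(X)=1$, then $h^{4,0}(X)\geq h^{2,0}(X)-5$.
\end{thm}

We prove this in Section~\ref{sec inequality}.

These results do not classify the Hodge diamonds with $h^{1,1}=1$. We do not determine the optimal bound on $h^{m,m}$ in Theorem~\ref{thm weight}, and we do not know whether the first part of Theorem~\ref{thm relations} extends to the middle row.

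\subsection*{Outline of the paper}
Section~\ref{sec join} contains the main tool, a form of the Godeaux--Serre construction \cite{Ser} in which a product of varieties is replaced by their join. It identifies the polarisations of the factors with each other. In Section~\ref{sec free} we apply it to powers of Schreieder's products of hyperelliptic curves, which gives Theorem~\ref{thm free}. Section~\ref{sec numbers} draws the consequences below the middle degree, and Section~\ref{sec relations} deals with the middle row through the $\chi_y$-genus. Section~\ref{sec inequality} is independent of the others.

\subsection*{Notation}
Varieties are irreducible and defined over $\C$, and cohomology has complex coefficients. We write $h^{p,q}(X)=\dim H^q(X,\Omega^p_X)$. Bigradings are indexed by pairs of non-negative integers. The degree of an element of bidegree $(p,q)$ is $p+q$, and signs are governed by the degree. If a finite group $G$ acts on a smooth projective variety $Y$, a \emph{polarisation} of $Y$ means a $G$-linearised very ample line bundle, or its first Chern class. Polarisations always exist. The coefficient of $z^n$ in a power series $f$ is denoted $[z^n]f$.

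\numberwithin{equation}{section}

\section{Godeaux--Serre varieties in joins}\label{sec join}

Let a finite group $G$ act on a smooth projective variety $Y$. The usual Godeaux--Serre construction takes a complete intersection in $(Y\times\P^N)/G$. In low degrees, its cohomology is $H^*(Y)^G$ with a new $(1,1)$-class adjoined. The construction below removes $(1,1)$-classes instead. Passing from a product to a $\Gm$-bundle inside a join is the device used by Deligne in the connectedness theorem; see \cite{FL}.

We need the following case of the Lefschetz theorem of Goresky and MacPherson.

\begin{Thm}[{\cite[Part~II, \S1.2]{GM}}]\label{Thm GM}
Let $U\subseteq\P^M$ be a smooth locally closed subvariety, and let $X$ be its intersection with a general linear subspace of codimension $\dim U-n$, where $n\geq1$. Then the pair $(U,X)$ is $n$-connected. In particular, $H^i(U)\to H^i(X)$ is bijective for $i<n$.
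\end{Thm}

For the rest of this section, let $n\geq 1$, and let $Y_1,\ldots,Y_r$ be smooth projective varieties of dimension at least $n$, each with an action of the same finite group $G$. The actions need not be faithful. Choose polarisations $L_i$, and let $\omega_i$ be the pullback of $c_1(L_i)$ to $Y=Y_1\times\cdots\times Y_r$. Set
\[
A=H^*(Y)\big/(\omega_1-\omega_2,\ldots,\omega_{r-1}-\omega_r).
\]
Let $\widehat Y_i\subseteq H^0(Y_i,L_i)^\vee$ be the affine cone over $Y_i$, and put
\[
T=\Big(\prod_{i=1}^r\big(\widehat Y_i\setminus\{0\}\big)\Big)\Big/\Gm,
\]
where $\Gm$ acts by simultaneous scaling.

\begin{Lemma}\label{lem torus}
The projection $T\to Y$ induces a homomorphism $A\to H^*(T)$ that is bijective in degrees less than $n$.
\end{Lemma}

\begin{proof}
The projection factors as $T=T_{r-1}\to\cdots\to T_0=Y$, where $T_j\to T_{j-1}$ is a $\Gm$-bundle whose Euler class is the pullback of $e_j=\omega_j-\omega_{j+1}$. Thus we have homomorphisms
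\[
A_j:=H^*(Y)/(e_1,\ldots,e_j)\longrightarrow H^*(T_j).
\]
Let $P_i$ be the primitive cohomology of $Y_i$. Since $\dim Y_i\geq n$, the Lefschetz decomposition and the K\"unneth formula show that the map of $\C[\omega_1,\ldots,\omega_r]$-modules
\[
(P_1\otimes\cdots\otimes P_r)[\omega_1,\ldots,\omega_r]\longrightarrow H^*(Y)
\]
is bijective in degrees at most $n$. Its source is a free module. It follows that
\begin{equation}\label{eq regular}
e_{j+1}\colon A_j^{i-1}\longrightarrow A_j^{i+1}\quad\text{is injective for } i<n.
\end{equation}

We show by induction on $j$ that $A_j\to H^*(T_j)$ is bijective in degrees less than $n$ and injective in degree $n$. This is clear for $j=0$. The Gysin sequence gives exact sequences
\[
0\to \frac{H^i(T_j)}{e_{j+1}H^{i-2}(T_j)}\to H^i(T_{j+1})\to H^{i-1}(T_j)\xrightarrow{\,e_{j+1}\,}H^{i+1}(T_j).
\]
For $i<n$, the last map is injective by \eqref{eq regular} and the induction hypothesis, and the first term is $A_{j+1}^i$. For $i=n$, the induction hypothesis shows that $A^n_{j+1}$ injects into the first term. This completes the induction.
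\end{proof}

\begin{Prop}\label{prop join}
There are a smooth projective variety $X$ of dimension $n$ and a homomorphism of bigraded algebras
\[
H^*(Y)^G\big/(\omega_1-\omega_2,\ldots,\omega_{r-1}-\omega_r)\longrightarrow H^*(X)
\]
that is bijective in degrees less than $n$.
\end{Prop}

\begin{proof}
The classes $\omega_i$ are invariant, so averaging over $G$ identifies the source with $A^G$.

Let $W$ be the sum of $n+1$ copies of the regular representation of $G$. An element $g\neq1$ does not act as a scalar on the regular representation. Hence each of its eigenspaces in $W$ has codimension at least $n+1$. Consider the join
\[
\widetilde J=\Big(\big(\widehat Y_1\times\cdots\times\widehat Y_r\times W\big)\setminus\{0\}\Big)\Big/\Gm,
\]
which is a projective variety with an action of $G$. Let $\widetilde U\subseteq\widetilde J$ be the set of points $[x_1:\cdots:x_r:w]$ such that all $x_i$ are nonzero and $w$ lies in no eigenspace of an element $g\neq 1$. This is a smooth invariant open subset on which $G$ acts freely. Since $\dim\widehat Y_i\geq n+1$, its complement has codimension at least $n+1$.

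The locus where all $x_i$ are nonzero is a vector bundle over $T$, and $\widetilde U$ is obtained from it by removing a closed subset of codimension at least $n+1$. Therefore $H^i(T)\to H^i(\widetilde U)$ is bijective for $i\leq 2n$. By Lemma~\ref{lem torus}, the equivariant morphism $\widetilde U\to Y$ induces isomorphisms $A^i\cong H^i(\widetilde U)$ for $i<n$.

Now embed $J=\widetilde J/G$ in a projective space, and let $X$ be a general linear section of dimension $n$. By the codimension bound, $X$ is contained in the smooth open subset $U=\widetilde U/G$. It is a smooth projective variety by Bertini's theorem. Theorem~\ref{Thm GM} gives
\[
H^i(X)\cong H^i(U)\cong H^i(\widetilde U)^G\cong (A^i)^G\qquad(i<n).
\]
Finally, let $\widetilde X\subseteq\widetilde U$ be the preimage of $X$. The map $A^G\to H^*(\widetilde X)^G=H^*(X)$ is induced by the morphism $\widetilde X\to Y$ between smooth projective schemes, so it respects products and Hodge types.
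\end{proof}

\section{Free cohomology algebras}\label{sec free}

The classes that we want to realise come from products of curves. The following computation is part of the one in \cite[\S3.2]{Sch}; we include the argument.

\begin{Lemma}\label{lem curves}
Let $p,q,g\geq0$ and $d=p+q\geq1$. There are a smooth projective curve $C$ and a finite subgroup $\Gamma\subseteq\operatorname{Aut}(C)^d$ such that
\[
\sum_{a,b}\dim H^{a,b}(C^d)^\Gamma\,x^ay^b=(1+xy)^d+g\,(x^py^q+x^qy^p).
\]
\end{Lemma}

\begin{proof}
Let $C$ be the smooth projective model of $v^2=u^{2g+1}+1$, and let $\mu=\mu_{2g+1}$ act by scaling $u$. The forms $u^{j-1}du/v$ with $1\leq j\leq g$ are a basis of $H^{1,0}(C)$. So each nontrivial character of $\mu$ occurs exactly once in $H^1(C)$, and the trivial character does not occur. If $\chi$ occurs in $H^{1,0}(C)$, then $\chi^{-1}$ occurs in $H^{0,1}(C)$.

Let $\Gamma\subseteq\mu^d$ be defined by $\gamma_1\cdots\gamma_p=\gamma_{p+1}\cdots\gamma_d$. The characters of $\mu^d$ that are trivial on $\Gamma$ are those of the form $(\chi,\ldots,\chi,\chi^{-1},\ldots,\chi^{-1})$, with $p$ entries $\chi$. For $\chi=1$, the eigenspace in $H^*(C^d)$ is $(H^0(C)\oplus H^2(C))^{\otimes d}$. For $\chi\neq1$ it is a line. This line has type $(p,q)$ for $g$ of the characters and type $(q,p)$ for the other $g$.
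\end{proof}

Proposition~\ref{prop join} cannot be applied to the $d$ factors of $C^d$, because their dimension is too small. We will apply it to the $d$ factors of $(C^N)^d=(C^d)^N$. The effect on invariant cohomology is described by a standard fact about symmetric powers; compare \cite{Mac}.

\begin{Lemma}\label{lem symmetric}
Let a finite group $\Gamma$ act on a smooth projective variety $Z$, and let $\Gamma\wr S_N=\Gamma^N\rtimes S_N$ act on $Z^N$. Then the homomorphism
\[
\Sym\big(H^{>0}(Z)^\Gamma\big)\longrightarrow H^*(Z^N)^{\Gamma\wr S_N},\qquad a\longmapsto\sum_{i=1}^N\operatorname{pr}_i^*a,
\]
is bijective in degrees at most $N$.
\end{Lemma}

\begin{proof}
Put $B=H^{>0}(Z)^\Gamma$. The target is $((\C\oplus B)^{\otimes N})^{S_N}$. Filter it by the number of tensor factors that lie in $B$. The graded pieces are $\Sym^j(B)$ for $0\leq j\leq N$. The image of a monomial $a_1\cdots a_j$ with $j\leq N$ is the sum of $\operatorname{pr}_{i_1}^*a_1\cdots\operatorname{pr}_{i_j}^*a_j$ over distinct indices, plus terms of lower filtration. Hence $\bigoplus_{j\leq N}\Sym^j(B)$ maps isomorphically onto the target. A monomial of degree at most $N$ has at most $N$ factors, so the lemma follows.
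\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm free}]
It suffices to prove the theorem without the condition on the canonical bundle. Indeed, we can then apply it in dimension $n+1$ and pass to a smooth hypersurface of large degree, which does not change the cohomology in degrees at most $k$.

Choose integers $g_{p,q}\geq0$ for $p\geq q$ and $1\leq p+q\leq k$, and $\varepsilon_p\in\{0,1\}$ for $1\leq p\leq k/2$. We will specify them below. Form the following list of pairs $(Z,\Gamma)$.
\begin{itemize}
\item For each $(p,q)$, take the pair $(C^{p+q},\Gamma)$ of Lemma~\ref{lem curves} with $g=g_{p,q}$. We regard it as having $p+q$ factors.
\item For each $p$, take $\P^{2p}$ if $\varepsilon_p=0$ and a smooth quadric of dimension $2p$ if $\varepsilon_p=1$, with the trivial group. We regard it as having one factor.
\end{itemize}
Let $F_1,\ldots,F_r$ be all the factors that occur. In each pair, $\Gamma$ acts factor by factor. Choose a polarisation $\eta_i$ on each $F_i$.

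Let $G$ be the product of the groups $\Gamma\wr S_n$ over the list. It acts on $Y_i=F_i^n$ through the group belonging to the pair in which $F_i$ occurs. We have $\dim Y_i\geq n$, and the external tensor power of $\eta_i$ is a polarisation $\omega_i$ of $Y_i$. The product $Y=\prod Y_i$ is equivariantly isomorphic to the product of the varieties $Z^n$. By Lemma~\ref{lem symmetric} and the K\"unneth formula, there is a homomorphism
\[
\Sym(B)\longrightarrow H^*(Y)^G,\qquad B=\bigoplus_{(Z,\Gamma)}H^{>0}(Z)^\Gamma,
\]
that is bijective in degrees at most $n$. The classes $\eta_1,\ldots,\eta_r$ are linearly independent in $B^{1,1}$, and $\eta_i$ maps to $\omega_i$. Let $B'$ be the quotient of $B$ by the span of the classes $\eta_i-\eta_{i+1}$. Proposition~\ref{prop join} gives a smooth projective variety $X$ of dimension $n$ and a homomorphism $\Sym(B')\to H^*(X)$ that is bijective in degrees less than $n$.

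It remains to arrange that $B'$ agrees with $V$ in degrees at most $k$. In that range,
\begin{align*}
\dim B'^{\,p,q}=\dim B'^{\,q,p}&=g_{p,q} &&(p>q),\\
\dim B'^{\,1,1}&=1+2g_{1,1}+\varepsilon_1,\\
\dim B'^{\,j,j}&=t_j+2g_{j,j}+\varepsilon_j &&(j\geq2),
\end{align*}
where
\[
t_j=\sum_{d=1}^k\Big(\Big\lfloor\frac d2\Big\rfloor+1\Big)\binom dj+\#\{p\mid j\leq 2p\leq k\}\leq k(2^k-1)+\frac k2<k\cdot2^k.
\]
The numbers $t_j$ do not depend on our choices. By the hypotheses on $V$, we can therefore choose the $g_{p,q}$ and $\varepsilon_p$ so that these dimensions are those of $V$.
\end{proof}

\section{Hodge numbers below the middle degree}\label{sec numbers}

Throughout this section, $n>k\geq2$ and $c=k\cdot2^k$. For $X$ as in Theorem~\ref{thm free} and $1\leq p+q\leq k$, we have
\begin{equation}\label{eq triangular}
h^{p,q}(X)=\dim V^{p,q}+D^{p,q},
\end{equation}
where $D^{p,q}=D^{q,p}$ is the dimension of the span of the products of at least two generators in bidegree $(p,q)$. It depends only on the part of $V$ of degree less than $p+q$. If $V^{1,0}=0$ and $\dim V^{1,1}=1$, then $h^{1,1}(X)=1$.

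\begin{Cor}\label{cor weight}
Theorem~\ref{thm weight} holds.
\end{Cor}

\begin{proof}
In degrees less than $k$, take $\dim V^{1,1}=1$, take $\dim V^{j,j}=c$ for $j\geq2$, and let all other pieces be zero. Then $b_2(X)=1$. For $p+q=k$ we have $D^{p,q}=0$ unless $p=q$, and if $k=2m$ then $D^{m,m}$ depends only on $k$. By \eqref{eq triangular} we can choose the degree $k$ part of $V$ to give the required Hodge numbers, provided that $h^{m,m}\geq c+D^{m,m}$ when $k=2m$.
\end{proof}

\begin{Cor}\label{cor congruences}
Let $M\geq1$, and let integers $a^{p,q}$ be given for $p\geq q$, $p\geq2$ and $p+q\leq k$. Then there is a smooth projective variety $X$ of dimension $n$ with $h^{1,1}(X)=1$ and $h^{p,q}(X)\equiv a^{p,q}\pmod M$ for all these $(p,q)$.
\end{Cor}

\begin{proof}
Take $V^{1,0}=0$ and $\dim V^{1,1}=1$. Using \eqref{eq triangular}, choose the remaining dimensions in order of increasing degree, each at least $c$ and in the required residue class.
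\end{proof}

Taking $k=n-1$ gives the first part of Theorem~\ref{thm relations}. We can also prescribe several weights exactly, as long as the numbers grow fast enough.

\begin{Def}
The \emph{primitive Hodge numbers} of $X$ are the integers $l^{p,q}(X)=h^{p,q}(X)-h^{p-1,q-1}(X)$ for $p+q\leq\dim X$.
\end{Def}

\begin{Cor}\label{cor growth}
Let $(l^{p,q})_{p+q\leq k}$ be a symmetric collection of non-negative integers with $l^{0,0}=1$. Suppose that for $2\leq p+q\leq k$ we have
\[
l^{p,q}-\sum_{\substack{a\leq p,\ b\leq q\\ 0<a+b<p+q}}l^{a,b}\,l^{p-a,q-b}\ \geq\
\begin{cases}c&\text{if }p=q\geq2,\\0&\text{otherwise.}\end{cases}
\]
Then the $l^{p,q}$ are the primitive Hodge numbers in degrees at most $k$ of a smooth projective variety of dimension $n$.
\end{Cor}

\begin{proof}
Write $V=\C\omega\oplus V'$ with $\omega$ of type $(1,1)$. The variety of Theorem~\ref{thm free} has $l^{p,q}(X)=\dim\Sym(V')^{p,q}$ for $p+q\leq k$. We construct $V'$ degree by degree. Once the dimensions are correct in degrees less than $p+q$, the products in $\Sym(V')^{p,q}$ span a space whose dimension is at most the displayed sum. So we can reach dimension $l^{p,q}$ by adding generators, and we add at least $c$ of them when $p=q\geq2$.
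\end{proof}

\begin{Rmk}
The hypothesis permits $l^{1,0}=l^{1,1}=0$, and then places no restriction on $l^{2,0}$, $l^{3,0}$ and $l^{2,1}$. Theorem~\ref{thm inequality} shows that in this case some growth condition is already necessary in degree $4$.
\end{Rmk}

\section{Polynomial relations}\label{sec relations}

Let $X$ be a smooth projective variety of dimension $n$. Put $\chi_p(X)=\chi(X,\Omega_X^p)$ and $\chi_y(X)=\sum_p\chi_p(X)y^p$. Then $(-1)^{n-p}\chi_p(X)$ equals $h^{p,n-p}(X)$ plus a linear combination of Hodge numbers of degree less than $n$. We will vary these Euler characteristics by taking complete intersections.

\begin{Prop}\label{prop middle}
Let $n\geq1$ and $r=n+1$. Let $Y$ be a smooth projective variety of dimension $n+r$ with a very ample class $h$. For $d\in\Z_{>0}^r$, let $X_d\subseteq Y$ be a smooth complete intersection of multidegree $d$. Then
\[
\chi_0(X_d),\ldots,\chi_{\lfloor n/2\rfloor}(X_d)
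\]
are algebraically independent polynomials in $d_1,\ldots,d_r$.
\end{Prop}

\begin{proof}
Let $x_1,\ldots,x_{n+r}$ be the Chern roots of $T_Y$. The Hirzebruch--Riemann--Roch theorem \cite{Hir} and the normal bundle sequence give
\[
\chi_y(X_d)=\int_Y\ \prod_{j=1}^{n+r}\frac{x_j(1+ye^{-x_j})}{1-e^{-x_j}}\ \prod_{i=1}^r\frac{1-e^{-d_ih}}{1+ye^{-d_ih}}.
\]
This is a polynomial in $d$ of degree at most $n+r$. Its homogeneous part $F$ of degree $n+r$ involves only the constant term $(1+y)^{n+r}$ of the first product. Define
\[
\Psi(z)=\frac{1-e^{-(1+y)z}}{z\,(1+ye^{-(1+y)z})}.
\]
If $E=(1-e^{-(1+y)z})/(1+y)$, then $\Psi=E/(z(1-yE))$. Thus $\Psi\in1+z\Q[y][[z]]$, and we can write $\log\Psi=\sum_{j\geq1}a_j(y)z^j$ with $a_j\in\Q[y]$. Put $\pi=d_1\cdots d_r$ and $s_j=\sum_id_i^j$. Then
\begin{equation}\label{eq leading}
F=\Big(\int_Yh^{n+r}\Big)\cdot\pi\cdot[z^n]\exp\Big(\sum_{j=1}^na_j(y)s_jz^j\Big).
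\end{equation}

We need two facts about the $a_j$. First, $a_1=(y-1)/2$. Second, $a_{2i}(1)\neq0$ for all $i\geq1$. Indeed, at $y=1$ we have $\Psi(z)=\tanh(z)/z$, and its logarithmic derivative is
\[
\frac2{\sinh 2z}-\frac1z=\sum_{i\geq1}\frac{2^{2i}(2-2^{2i})B_{2i}}{(2i)!}\,z^{2i-1},
\]
where the Bernoulli numbers $B_{2i}$ are nonzero.

Since $r=n+1$, the symmetric functions $\pi,s_1,\ldots,s_n$ are algebraically independent, so we may treat them as variables in \eqref{eq leading}. Consider the point where $\pi=s_1=1$ and $s_j=0$ for $j>1$. There the derivatives of $F$ with respect to $\pi$ and to the $s_{2i}$ are nonzero constant multiples of
\[
a_1^n\qquad\text{and}\qquad a_{2i}\,a_1^{n-2i}\quad(1\leq i\leq n/2).
\]
These $\lfloor n/2\rfloor+1$ polynomials vanish to distinct orders at $y=1$, so they are linearly independent.

Write $F=\sum_{p=0}^nF_py^p$. Serre duality gives $F_{n-p}=(-1)^nF_p$. Hence the Jacobian matrix of $F_0,\ldots,F_{\lfloor n/2\rfloor}$ has full rank, and these forms are algebraically independent. They are the leading forms of the polynomials $\chi_p(X_d)$, and they all have the same degree. The top-degree part of a nonzero relation among the $\chi_p(X_d)$ would therefore be a nonzero relation among the $F_p$, which is impossible.
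\end{proof}

\begin{Thm}\label{Thm independence}
Let $n\geq3$, and let $f$ be a complex polynomial in variables $h^{p,q}$ with $p\geq q$, $p\geq2$ and $p+q\leq n$. If $f$ vanishes on the Hodge numbers of every smooth projective variety of dimension $n$ with $h^{1,1}=1$, then $f=0$.
\end{Thm}

\begin{proof}
Since Hodge numbers are integers, we may expand the coefficients of $f$ in a $\Q$-basis and clear denominators. So we may assume that $f$ has integer coefficients. Write $f=f(u,v)$, where $u$ stands for the variables with $p+q<n$ and $v$ for those with $p+q=n$. Suppose that $f\neq0$. Choose an integer vector $a$ with $f(a,v)\neq0$ in $\Z[v]$, and then $M\geq1$ with $f(a,v)\not\equiv0\pmod M$.

Apply Corollary~\ref{cor congruences} with $k=n-1$ in dimension $2n+1$. It gives a variety $Y$ with $h^{1,1}(Y)=1$ whose vector $u(Y)$ of Hodge numbers is congruent to $a$ modulo $M$. In particular, $f(u(Y),v)$ is a nonzero polynomial in $v$.

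By the Lefschetz hyperplane theorem, the complete intersections $X_d\subseteq Y$ of dimension $n$ have the same Hodge numbers as $Y$ in degrees less than $n$. In particular $h^{1,1}(X_d)=1$. By Proposition~\ref{prop middle}, the vectors $v(X_d)$ are Zariski dense. Hence $f$ is nonzero on the Hodge numbers of some $X_d$, a contradiction.
\end{proof}

This proves the second part of Theorem~\ref{thm relations}.

\section{An inequality for holomorphic forms}\label{sec inequality}

Let $X$ be a smooth projective variety of dimension $n\geq2$ with $h^{1,1}(X)=1$. We measure degrees and slopes of torsion-free sheaves with respect to a fixed ample class $\omega$. A line bundle of positive degree is then ample, and a line bundle of degree zero has trivial real Chern class.

\begin{Lemma}\label{lem one-forms}
If $L$ is a line bundle of degree zero, then $H^0(X,\Omega_X^1\otimes L)=0$.
\end{Lemma}

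\begin{proof}
The bundle $L$ has a flat Hermitian metric. A holomorphic $L$-valued $1$-form $u$ is closed, because $X$ is compact K\"ahler. So $iu\wedge\bar u$ is a closed semipositive $(1,1)$-form with square zero. Its class is a multiple of $\omega$, and $\omega^2\neq0$, so this class vanishes. Integrating against $\omega^{n-1}$ gives $u=0$.
\end{proof}

\begin{Lemma}\label{lem subsheaves}
Let $\mathcal U\subseteq\Omega_X^1$ be a saturated subsheaf of rank $s$, where $2\leq s<n$. Then every subsheaf of $\mathcal U$ has degree at most $0$. Moreover, the holomorphic $2$-forms that generically lie in $\bigwedge^2\mathcal U$ form a space of dimension at most $\binom s2$.
\end{Lemma}

\begin{proof}
The determinant $L$ of a subsheaf of rank $t\geq1$ has a nonzero map to $\Omega_X^t$. If $L$ were ample, then $H^0(X,\Omega_X^t\otimes L^{-1})$ would vanish by the Akizuki--Nakano theorem \cite{AN}, since $t<n$. Hence $\deg L\leq0$.

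Outside codimension $2$, the sheaf $\mathcal U$ is a subbundle. So the forms in question are sections of the reflexive sheaf $\mathcal E=(\bigwedge^2\mathcal U)^{\vee\vee}$. In characteristic zero, tensor products of slope semistable sheaves are slope semistable modulo torsion \cite[Thm.~3.1.4]{HL}. Applying this to the Harder--Narasimhan filtration of $\mathcal U$, we see that every subsheaf of $\mathcal E$ has degree at most $0$.

Let $\mathcal F\subseteq\mathcal E$ be the saturation of the subsheaf generated by the global sections, and let $t=\rk\mathcal F$. Choose $t$ generically independent sections. Their determinant is a nonzero section of a line bundle of degree at most $0$, so it vanishes nowhere. Thus $\mathcal O_X^t\to\mathcal F$ is an isomorphism outside codimension $2$, and hence everywhere because $\mathcal F$ is reflexive. We conclude that $h^0(X,\mathcal E)=t\leq\binom s2$.
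\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm inequality}]
Now let $n\geq5$. For a nonzero holomorphic $2$-form $\alpha$, let $\mathcal U_\alpha\subseteq\Omega_X^1$ be the saturation of the image of $\alpha\colon T_X\to\Omega_X^1$. It has even rank.

Suppose first that some $\alpha$ has $\alpha\wedge\alpha\neq0$, so that $\rk\mathcal U_\alpha\geq4$. Write the generic fibre of $\Omega_X^1$ as $U\oplus U'$, where $U$ is the generic fibre of $\mathcal U_\alpha$. Then $\alpha$ is a nondegenerate element of $\bigwedge^2U$. On $2$-forms, multiplication by $\alpha$ is the direct sum of the maps
\[
\textstyle\bigwedge^jU\otimes\bigwedge^{2-j}U'\longrightarrow\bigwedge^{j+2}U\otimes\bigwedge^{2-j}U',\qquad j=0,1,2.
\]
By the Lefschetz decomposition of $\bigwedge^*U$, such a map is injective when $2j<\dim U$. If $\dim U\geq6$, it follows that
\[
\alpha\wedge-\colon H^0(X,\Omega_X^2)\longrightarrow H^0(X,\Omega_X^4)
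\]
is injective. If $\dim U=4$, its kernel consists of forms lying in $\bigwedge^2U$. These form a space of dimension at most $6$ by Lemma~\ref{lem subsheaves}. That space contains $\alpha$, which is not in the kernel, so the kernel has dimension at most $5$. In both cases $h^{4,0}(X)\geq h^{2,0}(X)-5$.

Suppose instead that $\alpha\wedge\alpha=0$ for all $\alpha$. Then $\alpha\wedge\beta=0$ for all holomorphic $2$-forms $\alpha$ and $\beta$. We claim that $h^{2,0}(X)\leq1$, which finishes the proof.

Assume that $\alpha$ and $\beta$ are linearly independent. The sheaves $\mathcal U_\alpha$ and $\mathcal U_\beta$ have rank $2$, and their determinants have nonzero sections. By Lemma~\ref{lem subsheaves}, they are distinct and both have degree zero. Since $\alpha\wedge\beta=0$, their intersection $L$ has rank $1$. It is saturated in $\Omega_X^1$, so it is a line bundle. The sum $\mathcal U_\alpha+\mathcal U_\beta$ has rank $3<n$, and
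\[
\deg L+\deg(\mathcal U_\alpha+\mathcal U_\beta)=\deg\mathcal U_\alpha+\deg\mathcal U_\beta=0.
\]
Both terms on the left are at most $0$ by Lemma~\ref{lem subsheaves}, so $\deg L=0$. The inclusion $L\subseteq\Omega_X^1$ now contradicts Lemma~\ref{lem one-forms}.
\end{proof}

\begin{thebibliography}{Mac62}
\footnotesize

\bibitem[AN54]{AN}
Y.~Akizuki and S.~Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz theorems}. Proc. Japan Acad. \textbf{30} (1954), 266--272.

\bibitem[FL81]{FL}
W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}. Algebraic geometry (Chicago, 1980), Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}. Ergeb. Math. Grenzgeb. (3) \textbf{14}, Springer, 1988.

\bibitem[Hir66]{Hir}
F.~Hirzebruch, \emph{Topological methods in algebraic geometry}. Third edition, Springer, 1966.

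\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem[KS13]{KS}
D.~Kotschick and S.~Schreieder, \emph{The Hodge ring of K\"ahler manifolds}. Compos. Math. \textbf{149} (2013), 637--657.

\bibitem[Mac62]{Mac}
I.~G.~Macdonald, \emph{The Poincar\'e polynomial of a symmetric product}. Proc. Cambridge Philos. Soc. \textbf{58} (1962), 563--568.

\bibitem[PS19]{PS}
M.~Paulsen and S.~Schreieder, \emph{The construction problem for Hodge numbers modulo an integer}. Algebra Number Theory \textbf{13} (2019), 2427--2434. arXiv:1903.05430.

\bibitem[Sch15]{Sch}
S.~Schreieder, \emph{On the construction problem for Hodge numbers}. Geom. Topol. \textbf{19} (2015), 295--342. Numbering as in arXiv:1301.0478.

\bibitem[Ser58]{Ser}
J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}. Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

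\bibitem[Sim04]{Sim}
C.~Simpson, \emph{The construction problem in K\"ahler geometry}. Different faces of geometry, Int. Math. Ser. \textbf{3}, Kluwer/Plenum, 2004, 365--402.

\end{thebibliography}
\end{document}
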